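\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rDJ}{r_{\rm DJ}}

\begin{document}
\title{Belavin--Drinfeld cohomologies of the Drinfeld--Jimbo $r$-matrix: an elementary computation}
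\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pianzola and Stolin that, for a split simple adjoint group over $k((t))$ with $k$ algebraically closed of characteristic $0$, the twisted Belavin--Drinfeld cohomology of the Drinfeld--Jimbo $r$-matrix has exactly one element. A representative is written down, uniformly in all types, as a product of two exponentials. Uniqueness comes from the fact that every element of $k((t))$ is a norm from $k((t^{1/2}))$. Neither Steinberg's theorem nor Galois cohomology is used. The triviality of the untwisted cohomology is obtained along the way.
\end{abstract}

\section{Introduction}

Through the work of Etingof and Kazhdan \cite{EK}, the classification of quantum groups leads to that of Lie bialgebra structures on a split simple Lie algebra over $k((t))$. Kadets, Karolinsky, Pop and Stolin \cite{KKPS1,KKPS2} described these structures by untwisted and twisted ``Belavin--Drinfeld cohomologies'', which they computed for the classical groups using matrices. For the Drinfeld--Jimbo $r$-matrix, Pianzola and Stolin \cite{PS} settled all types: the untwisted cohomology is trivial and, as their main result, the twisted cohomology has exactly one element. The latter theorem is the starting point for the treatment of arbitrary Belavin--Drinfeld $r$-matrices in \cite{KPS}, where it is quoted from \cite{PS}. An interpretation of the twisted cohomologies by descent theory is given in \cite{AP}.

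The proof in \cite{PS} invokes Steinberg's theorem (Serre's Conjecture I) twice. It is applied to the adjoint group to show that a twisted cocycle exists, and to a twisted form of the maximal torus $\bH$ to compute the non-abelian $H^1$ of $\bH\rtimes\mathbb{Z}/2\mathbb{Z}$. The argument also uses the structure of the absolute Galois group of $k((t))$, the Chevalley and diagram automorphisms, and the centralizer theorem of \cite{KKPS1}. The purpose of this note is to prove both results (Theorems \ref{untwisted} and \ref{main}) without these tools. Existence becomes a one-line identity in a principal $\mathfrak{sl}_2$, and uniqueness becomes one scalar equation for each simple root.

The ingredients have classical sources. The principal $\mathfrak{sl}_2$ is that of Dynkin and Kostant \cite{Ko}. Our cocycle is a version of the Cayley transform of an $\mathfrak{sl}_2$-triple, a standard device for real Lie algebras (see \cite{BCGGO} for a use with principal triples). The Borel subalgebras are read off from the $r$-matrix already in \cite{KKPS1}, and the normalization in \S4 has a matrix counterpart in \cite[\S1.3]{KKPS2}. The rescaling of simple root vectors in \S5.2.2 is carried out for $\mathbb{C}/\mathbb{R}$ by Andruskiewitsch and Jancsa \cite[Lemma 1.1]{AJ}, and attaching norm classes to roots goes back to Weisfeiler \cite{We}. Our contribution is to observe that these elementary devices prove the whole theorem.

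\section{Notation}

Let $\KK$ be a field of characteristic $0$, with algebraic closure $\Kb$. For $\KK\subset\mathbb{F}\subset\Kb$ we write $\Gal(\mathbb{F})=\Gal(\Kb/\mathbb{F})$.

Let $\bG$ be a split connected reductive $\KK$-group whose adjoint group has simple Lie algebra $\fg$. Fix a split maximal torus $\bH$ and opposite Borel subgroups $\bB^\pm$ containing it. They determine subalgebras $\fh$ and $\fb^\pm=\fh\oplus\fn^\pm$ of $\fg$, positive roots $\Delta_+$ and simple roots $\alpha_1,\dots,\alpha_n$. We keep the same letters for these Lie algebras after extension of scalars. The action of $X\in\bG(\Kb)$ on $\fg$ and on $\fg\otimes\fg$ is written $\Ad_X$. Choose Chevalley generators $e_i\in\fg^{\alpha_i}$, $f_i\in\fg^{-\alpha_i}$ over $\KK$. Thus $[e_i,f_l]=\delta_{il}h_i$, where the simple coroots $h_i$ form a basis of $\fh$.

We use the following textbook facts (see \cite{Bo} and \cite[Ch.\ VIII]{Bbk}).

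\begin{enumerate}
\item[(G1)] The elements of $\bG(\Kb)$ that stabilize both $\fb^+$ and $\fb^-$ are those of $\bH(\Kb)$.\footnote{The stabilizer of $\fb^\pm$ is $\bB^\pm$, and $\bB^+\cap\bB^-=\bH$.} An element that interchanges $\fb^+$ and $\fb^-$ normalizes $\bH$ and represents the longest element $w_0$ of the Weyl group. One has $w_0^2=1$ and $w_0(\alpha_i)=-\alpha_{i^*}$, where $i\mapsto i^*$ is a permutation with $i^{**}=i$.

\item[(G2)] If $\bG$ is adjoint, then $(\alpha_1,\dots,\alpha_n):\bH\to\mathbf{G}_m^n$ is an isomorphism, and $\bG$ is the identity component of $\mathbf{Aut}(\fg)$. In particular $\exp(\ad x)\in\bG(\mathbb{F})$ for every $x\in\fn^\pm\otimes_\KK\mathbb{F}$.
\end{enumerate}

\section{The Drinfeld--Jimbo $r$-matrix}

Choose root vectors $e_\alpha$ over $\KK$ so that $e_\alpha$ and $e_{-\alpha}$ are dual for the Killing form. The Casimir element, which is fixed by $\bG$, is then
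$$
\Omega=\Omega_++\Omega_0+\Omega_+^{21},\qquad \Omega_+=\sum_{\alpha\in\Delta_+}e_\alpha\otimes e_{-\alpha}.
$$
Here $\Omega_0\in\fh\otimes\fh$ is symmetric and non-degenerate, and the superscript $21$ denotes the exchange of the two factors. The Drinfeld--Jimbo $r$-matrix is
$$
\rDJ=\Omega_++\tfrac12\,\Omega_0 .
$$

\begin{lemma}\label{borel}
Let $N\in\bG(\Kb)$.

{\rm (a)} $\Ad_N(\rDJ)=\rDJ$ if and only if $N\in\bH(\Kb)$.

{\rm (b)} If $N$ interchanges $\fb^+$ and $\fb^-$, then $\Ad_N(\rDJ)=\rDJ^{21}$.
\end{lemma}

\begin{proof}
(a) The torus fixes $\Omega_0$ and each $e_\alpha\otimes e_{-\alpha}$. Conversely, the contractions of $\rDJ$ with linear forms in the second factor span $\fb^+$, and those in the first factor span $\fb^-$. An element fixing $\rDJ$ therefore stabilizes both, and (G1) applies.

(b) $N$ stabilizes $\fh=\fb^+\cap\fb^-$ and interchanges the derived algebras $\fn^\pm$ of $\fb^\pm$. As it fixes $\Omega$, it fixes the component $\Omega_0\in\fh\otimes\fh$ and sends the component $\Omega_+\in\fn^+\otimes\fn^-$ to $\Omega_+^{21}\in\fn^-\otimes\fn^+$.
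\end{proof}

The definitions in \cite{PS} are phrased in terms of the centralizer of the $r$-matrix. In view of (a), we write $\bH(\Kb)$ for this centralizer when recalling them.

\section{Untwisted Belavin--Drinfeld cohomology}

\begin{definition}\label{defuntwisted}
Call $X,Y\in\bG(\Kb)$ \emph{equivalent} if $X=QYD$ with $Q\in\bG(\KK)$ and $D\in\bH(\Kb)$. An \emph{untwisted cocycle} is an $X\in\bG(\Kb)$ such that $X^{-1}\gamma(X)\in\bH(\Kb)$ for all $\gamma\in\Gal(\KK)$. The equivalence classes of untwisted cocycles form the set $H^1_{BD}(\bG,\rDJ)$.
\end{definition}

\begin{theorem}\label{untwisted}
Every untwisted cocycle has the form $X=QD$ with $Q\in\bG(\KK)$ and $D\in\bH(\Kb)$. That is, $H^1_{BD}(\bG,\rDJ)$ is trivial.
\end{theorem}

\begin{proof}
Take a representation $V$ of $\bG$ over $\KK$ and non-zero weight vectors $v_i\in V$ whose weights $\chi_i$ form a basis of the character group of $\bH$. For adjoint $\bG$, the only case needed later, take $V=\fg$ and $v_i=e_i$.\footnote{In general take $V=\KK[\bG]$ with right translations. The restriction $\KK[\bG]\to\KK[\bH]$ is surjective and $\bH$-equivariant, and both sides are direct sums of weight spaces. So every character $\chi\in\KK[\bH]$ lifts to a vector of weight $\chi$.}

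Choose linear forms $\lambda_i$ on $V$, defined over $\KK$, with $\lambda_i(Xv_i)\ne0$. Define $D\in\bH(\Kb)$ by $\chi_i(D)=\lambda_i(Xv_i)$ and put $Q=XD^{-1}$, so that $\lambda_i(Qv_i)=1$. Let $\gamma\in\Gal(\KK)$. Since $X$ is a cocycle, $\gamma(Q)=QC$ for some $C\in\bH(\Kb)$, and
$$
1=\gamma\big(\lambda_i(Qv_i)\big)=\lambda_i(QCv_i)=\chi_i(C)\quad\text{for all } i.
$$
Hence $C=1$. Thus $Q$ is fixed by $\Gal(\KK)$, and $Q\in\bG(\KK)$.
\end{proof}

\section{Twisted Belavin--Drinfeld cohomology}

From now on $\bG$ is adjoint and $\KK=k((t))$, with $k$ algebraically closed of characteristic $0$. Let $j\in\Kb$ be a square root of $t$ and let $\LL=\KK(j)$. Fix any $\sigma\in\Gal(\KK)$ with $\sigma(j)=-j$.\footnote{In \cite{PS}, $\sigma$ is a particular topological generator $\gamma_1$ of $\Gal(\KK)$. The choice plays no role here.} The one arithmetic fact we need is that
\begin{equation}\label{norm}
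\text{every } a\in\KK^\times \text{ equals } d\,\sigma(d) \text{ for some } d\in\LL^\times .
\end{equation}
Indeed, the units of $k[[t]]$ are squares, so $a=(-t)^mv^2$ with $m\in\mathbb{Z}$ and $v\in\KK^\times$, and $d=j^mv$ will do.

\subsection{Definition of the twisted cohomology}

\begin{definition}\label{deftwisted}
A \emph{twisted cocycle} is an $X\in\bG(\Kb)$ such that

(i) $X^{-1}\gamma(X)\in\bH(\Kb)$ for all $\gamma\in\Gal(\LL)$, and

(ii) $\Ad_{X^{-1}\sigma(X)}(\rDJ)=\rDJ^{21}$.

\noindent The classes of twisted cocycles under the equivalence of Definition \ref{defuntwisted} form the set $\overline{H}^1_{BD}(\bG,\rDJ)$.
\end{definition}

Since $\bH(\Kb)$ fixes both $\rDJ$ and $\rDJ^{21}$, any element equivalent to a twisted cocycle is again one.

\begin{remark}
This set classifies, up to the action of $\bG(\KK)$, the Lie bialgebra structures on $\fg$ given by $r$-matrices of the form $j\Ad_X(\rDJ)$. See \cite[\S5.1]{PS}. We shall not use this interpretation.
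\end{remark}

\subsection{The twisted cohomology has one element}

\begin{theorem}[Pianzola--Stolin]\label{main}
The set $\overline{H}^1_{BD}(\bG,\rDJ)$ has exactly one element.
\end{theorem}

We first write down a twisted cocycle $J$, and then show that every twisted cocycle is equivalent to it.

\subsubsection{Construction of $J$}

Let $h\in\fh$ be defined by $\alpha_i(h)=2$ for all $i$, and write $h=\sum_i c_ih_i$ with $c_i\in\KK$. Put
$$
e=j\sum_i e_i,\qquad f=j^{-1}\sum_i c_if_i .
$$
Then $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$, while $\sigma(e)=-e$ and $\sigma(f)=-f$.

\begin{proposition}\label{existence}
The element
$$
J=\exp\big(\tfrac12\ad f\big)\exp(-\ad e)\in\bG(\LL)
$$
is a twisted cocycle, and $S=J^{-1}\sigma(J)$ interchanges $\fb^+$ and $\fb^-$.
\end{proposition}

\begin{proof}
By (G2) we have $J\in\bG(\LL)$, which gives (i). Since $\sigma(J)=\exp(-\frac12\ad f)\exp(\ad e)$,
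$$
S=\exp(\ad e)\exp(-\ad f)\exp(\ad e).
$$
Applying the three factors in turn gives
$$
h\ \longmapsto\ h-2e\ \longmapsto\ -h-2e\ \longmapsto\ -h .
$$
So $S$ carries the $m$-eigenspace of $\ad h$ onto the $(-m)$-eigenspace. Now $\ad h$ acts on $\fg^\alpha$ by twice the height of $\alpha$. Hence $\fb^+$ is the sum of the eigenspaces with $m\ge0$, and $\fb^-$ is the sum of those with $m\le0$. Thus $S$ interchanges $\fb^+$ and $\fb^-$, and (ii) follows from Lemma \ref{borel}(b).
\end{proof}

\subsubsection{Computation of $\overline{H}^1_{BD}(\bG,\rDJ)$}

By (G1) the element $S$ represents $w_0$, so that
\begin{equation}\label{weyl}
\alpha_i(SDS^{-1})=\alpha_i(S^{-1}DS)=\alpha_{i^*}(D)^{-1}\quad\text{for all } D\in\bH(\Kb).
\end{equation}

\begin{proposition}\label{uniqueness}
Every twisted cocycle $X$ is equivalent to $J$.
\end{proposition}

\begin{proof}
Condition (i) says that $X$ is an untwisted cocycle over $\LL$. By Theorem \ref{untwisted} for the field $\LL$, after multiplying $X$ on the right by an element of $\bH(\Kb)$ we may assume that $X\in\bG(\LL)$.

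Both $X^{-1}\sigma(X)$ and $S$ send $\rDJ$ to $\rDJ^{21}$. By Lemma \ref{borel}(a),
$$
X^{-1}\sigma(X)=SA\quad\text{with } A\in\bH(\LL).
$$
Put $a_i=\alpha_i(A)$. Since $\sigma^2$ is the identity on $\LL$, any element $N=Y^{-1}\sigma(Y)$ with $Y\in\bG(\LL)$ satisfies $N\sigma(N)=1$. Taking $N=S$ gives $\sigma(S)=S^{-1}$, and taking $N=SA$ then gives $SAS^{-1}\sigma(A)=1$. By (\ref{weyl}) this means
$$
\sigma(a_i)=a_{i^*}\quad\text{for all } i.
$$
Consequently the equations
\begin{equation}\label{scalar}
d_{i^*}\,\sigma(d_i)=a_i\qquad(1\le i\le n)
\end{equation}
can be solved in $\LL^\times$. For a pair $i<i^*$ take $d_i=1$ and $d_{i^*}=a_i$. If $i=i^*$, then $a_i\in\KK^\times$ and (\ref{norm}) provides $d_i$.

By (G2) there is $D\in\bH(\LL)$ with $\alpha_i(D)=d_i$ for all $i$. By (\ref{weyl}), the equations (\ref{scalar}) say that $S^{-1}D^{-1}S\,\sigma(D)=A$. Therefore
$$
(JD)^{-1}\sigma(JD)=D^{-1}S\,\sigma(D)=SA=X^{-1}\sigma(X).
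$$
So $Q=X(JD)^{-1}\in\bG(\LL)$ is fixed by $\sigma$. Hence $Q\in\bG(\KK)$ and $X=QJD$.
\end{proof}

Propositions \ref{existence} and \ref{uniqueness} prove Theorem \ref{main}.

\begin{remark}
In \cite{PS} the element $S$ is constructed first, as an involution in $\bG(\KK)$, and $J$ is then supplied by Steinberg's theorem. Our $S$ is also a $\KK$-rational involution, although this was not needed. Indeed $S^2$ is the image of $-1\in\mathbf{SL}_2$ in the representation on $\fg$ defined by $(e,h,f)$, so it acts by $(-1)^m$ on the $m$-eigenspace of $\ad h$. All these $m$ are even. Hence $S^2=1$ and $\sigma(S)=S^{-1}=S$.
\end{remark}

\begin{remark}
Definition \ref{deftwisted} makes sense for any quadratic extension $\LL=\KK(j)$, $j^2\in\KK$, of any field of characteristic $0$, and the nature of $k((t))$ entered the proof only through (\ref{norm}). Thus $\overline{H}^1_{BD}(\bG,\rDJ)$ is never empty, and it has exactly one element whenever the norm $\LL^\times\to\KK^\times$ is surjective. In type $A_{2m}$ no index satisfies $i=i^*$, so there it has exactly one element for every quadratic extension.
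\end{remark}

\end{document}
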